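\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\tS}{\widetilde S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Cohomology of Cartan type Lie superalgebras]
{Cohomology of the Lie superalgebras $W(n)$, $S(n)$, $\tS(n)$ and $H(n)$}
\author{Claude}
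\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite dimensional simple Lie superalgebra of Cartan type, we determine the first and second cohomology groups with coefficients in all Kac modules and all finite dimensional irreducible modules. This solves the Cartan type case of a problem posed by Kac in 1977. It also gives an analogue of the Levi--Mal'tsev theorem for these superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

We study the low degree cohomology of the non-classical simple complex Lie superalgebras
\[
W(n)\ (n\ge3),\quad S(n)\ (n\ge4),\quad \tS(n)\ (n\ge4\text{ even}),\quad H(n)\ (n\ge5).
\]
The Whitehead lemmas fail for superalgebras, and Kac \cite{K} asked for the groups $H^1(\g,L)$, where $\g$ is simple and $L$ is irreducible. These groups govern the conjugacy of Levi factors, and the groups $H^2(\g,L)$ govern their existence. Su and Zhang \cite{SZ} computed both for $\mathfrak{sl}_{m|n}$ and $\mathfrak{osp}_{2|2n}$.

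For the Cartan types, the answer was known for trivial coefficients (see \cite{FK}) and for adjoint coefficients \cite{K,Le}. For $W(n)$, Shomron \cite{Sh} constructed enough extensions to find the blocks, and the relative cohomology ring was computed in \cite{BKN}. To our knowledge, the irreducible modules with non-zero $H^1$ or $H^2$ had not been determined.

Our main results are Theorems \ref{H1} and \ref{H2}. Each irreducible module has the form $L(E)$ for an irreducible module $E$ over the reductive part $\g_0$. The dimension of $H^i(\g,L(E))$, $i=1,2$, is the multiplicity of $E$ in the following $\g_0$-module $M^i$:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\g & M^1 & M^2\\ \hline
W(n) & A\oplus V\oplus\det^{-1} & R\oplus A\oplus (V^*\otimes\det^{-1})\\
S(n) & A\oplus V\oplus V^* & R\oplus V^*\oplus \Sym^2V^*\\
\tS(n) & A & R\\
H(n) & \La^3V\oplus V\oplus V & R\oplus V\oplus Q_2
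\end{array}
\end{equation}
Here $V$ is the natural module, $A$ is the traceless part of $\La^2V\otimes V^*$, and $Q_2$ is the traceless part of $\Sym^2V$. The module $R$ is the kernel of the bracket $\Sym^2\g_1\to\g_2$. The results hold for every $n$ in the ranges above.

As in \cite{SZ}, we embed an irreducible module in a Kac module and use the long exact sequence. The cohomology of Kac modules is read off from the homology of the positive part $\fu$ of $\g$. Tables of $H_2(\fu)$ appear in \cite{GLP}. For $S(n)$ and $H(n)$ we prove what we need about it, while for $W(n)$ we quote \cite{CCP} and the structure of Kac modules from \cite{BL}.

Section \ref{prelim} fixes notation. Sections \ref{K1} and \ref{K2} treat Kac modules, and Sections \ref{I1} and \ref{I2} treat irreducible modules. Section \ref{Levi} contains the application to Levi decompositions.

\section{Preliminaries on Cartan type superalgebras}\label{prelim}

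Modules are finite dimensional over $\C$ and are considered up to change of parity. Dimensions are total dimensions. We often write $H^i(M)$ for $H^i(\g,M)$, and $W,S,\tS,H$ for the four superalgebras.

\subsection{The superalgebras}
The facts in this subsection are from \cite{K}. Let $\La=\bigoplus\La^j$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$. Put $V=\La^1$, $\omega=\xi_1\cdots\xi_n$ and $\La^{<n}=\bigoplus_{j<n}\La^j$, and write $\xi_I$ for the monomial attached to a set $I$. The superalgebra $W=\operatorname{Der}\La$ is graded by $W_j=\La^{j+1}\otimes V^*$. The elements $e_{ij}=\xi_i\pa_j$ are the matrix units of $W_0=\mathfrak{gl}_n$, and $\eta=\sum e_{ii}$ is the Euler field. For homogeneous $x=\sum x_j\pa_j$, set
\[
J(x)=(-1)^{|x|}\sum_{i,j}\pa_ix_j\otimes e_{ij},\qquad \dv x=\tr J(x).
\]
The divergence is a $1$-cocycle $W\to\La$ with image $\La^{<n}$, and $S$ is its kernel. For $-1\le j\le n-2$, the $\mathfrak{gl}_n$-module $S_j$ is irreducible with highest weight vector $\xi_1\cdots\xi_{j+1}\pa_n$. In particular $S_1=A$, $W_1=A\oplus V$, and $S_{n-2}\cong\Sym^2V^*$ over $\mathfrak{sl}_n$. For even $n$,
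\[
\tS=(1-\omega)S_{-1}\oplus\bigoplus_{j\ge0}S_j.
\]
Finally, let $D_f=(-1)^{|f|}\sum\pa_if\,\pa_i$ and $\{f,g\}=D_fg$. Then $H=\{D_f\mid f\in\La^{<n}\}$. We identify $H$ with $\La^{<n}/\C$ under the bracket $\{\ ,\ \}$, so that $H_j=\La^{j+2}$. We have
\begin{equation}\label{poisson}
\{\xi_I,\xi_J\}=\pm\xi_{I\triangle J}\ \text{ if }|I\cap J|=1,\qquad \{\xi_I,\xi_J\}=0\ \text{ otherwise}.
\end{equation}

In all four cases put $\g_j=\g\cap W_j$ for $j\ge0$, $\fu=\bigoplus_{j\ge1}\g_j$ and $\p=\g_0\oplus\fu$. Then $\g_0$ is $\mathfrak{gl}_n$, $\mathfrak{sl}_n$, $\mathfrak{sl}_n$ or $\mathfrak{so}_n$ respectively, and $\fu$ is generated by $\g_1$. The superalgebras $S$ and $\tS$ have the same $\p$.

We write $[M:E]$ for the multiplicity of an irreducible $\g_0$-module $E$ in $M$, and call $E$ a \emph{type} of $M$ if $[M:E]\ne0$.

\subsection{Kac modules}
For a semisimple $\g_0$-module $E$, let $x\in\g$ act on $T(E)=\La\otimes E$ by $x\otimes1+J(x)$. (For $\tS$, first extend $E$ to $\mathfrak{gl}_n$.) Evaluation at $\xi=0$ identifies $T(E)$ with the module coinduced from the $\p$-module $E$, on which $\fu$ acts trivially. The subspace $\omega\otimes E$ is killed by $\fu$ and generates $T(E)$, so $T(E)$ is also the Kac module induced from $\omega\otimes E$. For $\g\ne W$ it follows that $T(E)^*\cong T(E^*)$.

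The module $T(V^*)$ is $W$, and $T(\Sym^kV)$ is the module $\Omega^k$ of differential $k$-forms. The de Rham complex $\La\xrightarrow{d}\Omega^1\xrightarrow{d}\Omega^2\to\cdots$ is a resolution of $\C$. From now on $E$ is irreducible.

\begin{lemma}\label{socle}
Unless $\g=\tS$ and $E=\C$, the module $T(E)$ has a unique irreducible submodule $L(E)$. Put $L(\C)=\C$ in all cases.
\begin{enumerate}
\item Every irreducible $\g$-module is isomorphic to some $L(E)$.
\item If $\g\ne\tS$, then $L(E)$ is generated by $1\otimes E$.
\item If $\g=\tS$, then $L(E)$ contains $S_1(1\otimes E)$, and $\dim L(E)$ is at least the dimension of the corresponding $S$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\g\neq\tS$, a non-zero submodule contains a non-zero vector killed by all $\pa_i$, and so it contains $1\otimes E$.

Let $\g=\tS$, and let $M\neq0$ be a submodule. The lowest degree components of its elements span an $S$-submodule $\gr M$ of the same dimension, which contains $1\otimes E$. The centre of $SL_n$ separates $\La^1\otimes E$ from the other $\La^j\otimes E$. Hence $M\supset(\gr M)_1\supset S_1(1\otimes E)$. The last space is non-zero for $E\ne\C$, which gives uniqueness and (3).

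The ideal $\fu$ acts nilpotently on any $\p$-module, by the theorems of Lie and Engel, since $\fu_{\bar0}=[\g_0,\fu_{\bar0}]$. So an irreducible $\g$-module has an irreducible $\p$-quotient $E$ killed by $\fu$, and it embeds in $T(E)$. A non-trivial irreducible submodule of $T(\C)$ embeds in $T(V)$ by $d$. This proves (1).
\end{proof}

Let $Q_k$ be the traceless part of the $\mathfrak{so}_n$-module $\Sym^kV$. Call $E$ \emph{exceptional} if, for some $k\ge0$, it is
\begin{itemize}
\item $\Sym^kV$ or $\Sym^kV^*\otimes\det^{-1}$, when $\g=W$;
\item $\Sym^kV$ or $\Sym^kV^*$, when $\g=S$ or $\tS$;
\item $Q_k$, when $\g=H$.
\end{itemize}
The next two results are known \cite{BL,Sa,Se}. We include a short proof of the second.

\begin{theorem}[Bernstein--Leites \cite{BL}]\label{BL}
Let $\g=W$. If $E$ is not exceptional, then $T(E)$ is irreducible. For exceptional $E$, the quotient $T(E)/L(E)$ is
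\begin{itemize}
\item $L(\Sym^{k+1}V)$ if $E=\Sym^kV$;
\item $\C$ if $E=\det^{-1}$;
\item $L(\Sym^{k-1}V^*\otimes\det^{-1})$ if $E=\Sym^kV^*\otimes\det^{-1}$ with $k\ge1$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{irr}
If $\g=S,\tS$ or $H$, and $E$ is not exceptional, then $T(E)$ is irreducible.
\end{proposition}

\begin{proof}
By Lemma \ref{socle}(3), the case of $\tS$ follows from that of $S$. For $S$, take $x=\xi_1\xi_2\xi_n\pa_{n-1}$ and $y=\xi_1\cdots\xi_{n-1}\pa_n$. Then
\[
xy(1\otimes v)=\pm\omega\otimes qv,\qquad q=e_{1,n-1}e_{2,n}-e_{2,n-1}e_{1,n}.
\]
It suffices to show that $qE\ne0$. This is immediate for $E=\La^kV$ with $2\le k\le n-2$, and for the adjoint module. Realize all irreducible modules in the domain $\C[SL_n/N]$, where $N$ is a maximal unipotent subgroup. For a highest weight vector $v$ we have $q(uv)=q(u)v$. So the property $qE\neq0$ persists when a dominant weight is added to the highest weight of $E$. This covers all non-exceptional $E$.

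For $H$, note that $T(E)$ is also a module over $H\oplus\C D_\omega$. Put $F_{ij}=e_{ij}-e_{ji}$. Then
\[
D_{\xi_1\xi_2\xi_3\xi_4}D_\omega(1\otimes v)=\pm2\omega\otimes(F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23})v.
\]
This Pfaffian acts on the $\mathfrak{so}_4$-module with highest weight $(\lambda_1,\lambda_2)$ as a non-zero multiple of $(\lambda_1+1)\lambda_2$. So it is non-zero on a non-exceptional $E$.

Write $L=L(E)$. Since $[H,D_\omega]\subset H$, the space $L+D_\omega L$ is a submodule. It contains $\omega\otimes E$, so it is $T(E)$. As $D_\omega$ has degree $n-2\ge3$, we get $L\supset\La^2\otimes E$. Therefore $L$ contains $D_{\xi_1\xi_2\xi_3}(\xi_4\xi_5\otimes E)$, a non-zero subspace of $\La^3\otimes E$. The surjective homomorphism $L\to T(E)/L$ induced by $D_\omega$ kills this subspace. It is therefore zero, and $L=T(E)$.
\end{proof}

\section{First cohomology of Kac modules}\label{K1}

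Shapiro's lemma and the Hochschild--Serre theorem (see \cite{Fu}) give
\begin{equation}\label{HS}
H^p(\g,T(E))\cong H^p(\p,E)\cong\bigoplus_{i+j=p}H^i(\g_0,\C)\otimes\Hom_{\g_0}(H_j(\fu),E).
\end{equation}
The first isomorphism is restriction followed by evaluation at $\xi=0$. We have $H_1(\fu)=\g_1$ and $H^2(\g_0,\C)=0$. The group $H^1(\g_0,\C)$ vanishes except for $\g=W$, where it is spanned by the trace. This proves the following.

\begin{proposition}\label{T1}
The dimension of $H^1(\g,T(E))$ is $[\g_1\oplus\C:E]$ for $\g=W$, and $[\g_1:E]$ otherwise.
\end{proposition}

\section{Second cohomology of Kac modules}\label{K2}

By \eqref{HS} we need the graded module $H_2(\fu)$. Let $X$ be the quotient of $\fu\wedge\fu$ by the boundaries
\begin{equation}\label{jac}
x\wedge[y,z]-[x,y]\wedge z-(-1)^{|x||y|}y\wedge[x,z].
\end{equation}
For $k\ge2$ there is an exact sequence $0\to H_2(\fu)_k\to X_k\to\g_k\to0$, and $X_k$ is spanned by $\g_1\wedge\g_{k-1}$. In particular $H_2(\fu)_2=R$. We shall repeatedly use this consequence of \eqref{jac}:
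\begin{equation}\label{rule}
x\wedge[y,z]=0\ \text{ in $X$, if $x$ commutes with $y$ and $z$}.
\end{equation}

For $W$, Carbone, Cederwall and Palmkvist \cite{CCP} proved that all relations among the generators follow from those of degree at most $2$. Thus $H_2(\fu)=R$, in agreement with \cite[2.2.1]{GLP}.

\subsection{The special superalgebras}

\begin{lemma}\label{relS}
For $\g=S$ or $\tS$, we have $H_2(\fu)=R$.
\end{lemma}

\begin{proof}
Fix $3\le k\le n-1$; for larger $k$ we have $X_k=0$. Let $y=\xi_1\cdots\xi_k\pa_n$ be the highest weight vector of $\g_{k-1}$, and let $\mu$ be its $\mathfrak{gl}_n$-weight. Let $\mathfrak n^-$ be the strictly lower triangular matrices. The space $\g_1\otimes y$ generates $\g_1\otimes\g_{k-1}$ over $\mathfrak n^-$. So $X_k/\mathfrak n^-X_k$ is spanned by those $x\wedge y$, with $x\in\g_1$ a weight vector, whose weight is dominant. We show that this quotient has dimension at most $1$, and is zero for $k=n-1$. It follows that $X_k\cong\g_k$.

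Let $\ft_j$ be the space of traceless diagonal matrices $h=\sum h_ie_{ii}$ with $h_j=0$. The weight vectors of $\g_1$ are the $\xi_a\xi_b\pa_c$ with $a<b$ and $c\ne a,b$, and the $\xi_ah'$ with $h'\in\ft_a$. If $h\in\ft_j$ and $z$ has weight $\nu$, then
\[
[\xi_jh,z]=\nu(h)\,\xi_jz\pm z(\xi_j)\,h.
\]
For $j\le k$, let $y_j\in\fu$ be obtained from $y$ by deleting $\xi_j$. Then $[\xi_jh,y_j]=\pm\mu(h)y$. By \eqref{rule}, $x\wedge y=0$ as soon as we find $j\le k$ and $h\in\ft_j$ such that
\begin{equation}\label{test}
[x,y_j]=0,\qquad[x,\xi_jh]=0,\qquad\mu(h)\ne0.
\end{equation}
The weight of $x\wedge y$ is not dominant if $1<a\le k$. The other possibilities fall into four cases.

\emph{Case 1: $a=1$.} Here $x$ commutes with every $y_j$, $j\ne1$, since both are divisible by $\xi_1$ and kill $\xi_1$. The following choices satisfy \eqref{test}.
\begin{itemize}
\item For $x=\xi_1\xi_b\pa_c$ with $b\le k$, take $j=b$ and $h=e_{11}-e_{nn}$.
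\item For $x=\xi_1\xi_b\pa_c$ with $b>k$, take $j\in\{2,3\}\setminus\{c\}$ and $h=e_{11}-e_{bb}$.
\item For $x=\xi_1(e_{ii}-e_{nn})$ with $1<i<n$, write $\{2,3\}=\{j,j'\}$ with $j\ne i$, and take $h=e_{j'j'}-e_{nn}$.
\end{itemize}

\emph{Case 2: $x=\xi_a\xi_b\pa_c$ with $a>k$.} Dominance forces $c>a$ and $b<n$. Take $j=2$ and $h=e_{aa}+e_{cc}-2e_{11}$.

\emph{Case 3: $x=\xi_ah'$ with $k<a<n$.} Dominance forces $a=k+1$, so $k\le n-2$. The hyperplane $\mu(h')=0$ of $\ft_{k+1}$ is spanned by its elements with $h'_j=0$ for $j=1$ or $j=2$. For these, \eqref{test} holds with $h=e_{33}-e_{nn}$. So this case contributes at most one dimension.

\emph{Case 4: $x=\xi_nh'$.} The weight is the highest weight of $\La^kV$, and we must show that this module does not occur in $X_k$. Suppose $i$ and $i+1$ both lie in $\{1,\dots,k\}$, or both in $\{k+1,\dots,n-1\}$. Then $e_{i+1,i}$ kills $y$, and
\[
\xi_n(e_{i+1,i+1}-e_{ii})\otimes y=e_{i+1,i}(\xi_ne_{i,i+1}\otimes y).
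\]
Hence $\La^kV$ occurs in $\g_1\otimes\g_{k-1}$ at most once, and not at all if $k=n-1$.

Let $k\le n-2$. Put $h=e_{n-1,n-1}-e_{nn}$, $x=\xi_1h$ and $z=\xi_2\cdots\xi_kh$. The equivariant map $x\otimes z\mapsto\sum_{i,j}\pa_ix_j\,\pa_jz_i$ to $\La^kV$ takes the value $\pm2\xi_1\cdots\xi_k$ on this pair. On the other hand,
\[
z=[\xi_2(e_{33}-e_{nn}),\ \xi_3\cdots\xi_kh],
\]
and $x$ commutes with both entries. So $x\wedge z=0$ in $X_k$, and the only copy of $\La^kV$ is killed.
\end{proof}

\subsection{The Hamiltonian superalgebra}\label{moyal}
We first construct some cocycles. The map $x\mapsto dJ(x)$, which is the Lie derivative of the flat connection, is a $1$-cocycle of $W$ with values in $T(V\otimes\mathfrak{gl}_n)$. Its cup square with respect to the trace form is, up to a scalar, the $2$-cocycle
\[
c(x,y)=\pm\sum_{i,j}d(\pa_ix_j)\,d(\pa_jy_i)\in d\Omega^1\subset\Omega^2.
\]
Here and in \eqref{m}, the sign depends only on the parities of the arguments.

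Over $H$ we have $\Omega^2=T(Q_2)\oplus\La\sigma$, where $\sigma=\sum(d\xi_i)^2$. Let $\pi:\Omega^2\to T(Q_2)$ and $\tau:\Omega^2\to\La$ be the projections. Identify $\Omega^1$ with $W$ using $V\cong V^*$, so that $df$ corresponds to $\pm D_f$. In each degree, $\tau d$ is a non-zero multiple of the divergence. Hence $m=\tau c$ is a $2$-cocycle of $H$ with values in $\La^{<n}$. Up to a scalar it is the Moyal cocycle
\begin{equation}\label{m}
m(f,g)=\pm\sum_{a<i<j}\pa_a\pa_i\pa_jf\cdot\pa_a\pa_i\pa_jg.
\end{equation}
For $|J|=3$ and $i\notin J$, the cocycle $dm$ takes the cycle $\xi_J\xi_i\wedge\xi_J$ to a non-zero multiple of $d\xi_i$. So $dm$ defines a surjection $H_2(\fu)_3\to V$, and its class in $H^2(\g,\Omega^1)$ is non-zero.

\begin{lemma}\label{relH}
For $\g=H$, we have $H_2(\fu)=R\oplus V$, with $V$ in degree $3$.
\end{lemma}

\begin{proof}
Let $(I,J)$ be the class of $\xi_I\wedge\xi_J$ in $X_k$, where $k=|I|+|J|-4\ge3$. The group $\{\pm1\}^n$ of sign changes grades $X_k$ by the set $K=I\triangle J$. The data $k,K$ determine $r=|I\cap J|$.

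Suppose $I=I'\sqcup I''$ with $|I'|,|I''|\ge2$, and let $a\notin I$. Then $\xi_I=\pm\{\xi_{I'}\xi_a,\xi_{I''}\xi_a\}$, so
\begin{equation}\label{split}
(I,J)=\pm\,\xi_{I'}\xi_a\wedge\{\xi_{I''}\xi_a,\xi_J\}\pm\,\xi_{I''}\xi_a\wedge\{\xi_{I'}\xi_a,\xi_J\}.
\end{equation}
We evaluate the brackets by \eqref{poisson}.

\emph{Case 1: $r\ge2$.} Assume $|I|\ge|J|$, so that $|I|\ge4$. Both brackets in \eqref{split} vanish for the following choices.
\begin{itemize}
\item If $J\not\subset I$, take $a\in J\setminus I$, and let both $I'$ and $I''$ meet $J$.
\item If $J\subset I$ and $|J|\ge4$, put at least two elements of $J$ in each part.
\item If $J\subset I$, $|J|=3$ and $|I|\ge5$, take $I'=J$.
\end{itemize}
There remain the classes $(J\cup\{i\},J)$ with $|J|=3$, which lie in degree $3$. Taking $I''=\{i,j\}$ with $j\in J$ shows that, up to sign, this class is unchanged when $j$ is replaced by $a$. So these classes span at most $n$ dimensions. By the discussion before the lemma, they span a copy of $V$.

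\emph{Case 2: $r=1$.} Write $I=B\cup\{c\}$ and $J=C\cup\{c\}$, and denote the class by $(B,C)_c$. Here $K=B\sqcup C$ and $|K|\ge5$. Assume $|B|\ge3$, and take $I'=\{b,c\}$ with $b\in B$. Then \eqref{split} gives
\begin{align*}
(B,C)_c&=\pm(\{a,b\},K\setminus\{a,b\})_c&&\text{if }a\in C,\\
(B,C)_c&=\pm(B\setminus\{b\},C\cup\{b\})_a&&\text{if }a\notin I\cup J.
\end{align*}
By the first relation, every class is $\pm$ one in which a part has two elements. Applied to such a class, the same relation replaces an element of that part by any other element of $K$. The second relation changes $c$. So the $K$-component of $X_k$ has dimension at most one. It maps onto $\C\xi_K$, and there is no homology.

\emph{Case 3: $r=0$.} If some $a$ lies outside $I\cup J$, then $(I,J)=0$. Otherwise $K=\{1,\dots,n\}$ and $k=n-4$, so $n\ge7$. The operators $F_{ab}$ send this component of $H_2(\fu)$ to components with $|K|=n-2$, which vanish by what we have proved. It therefore consists of $\mathfrak{so}_n$-invariants.

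A cocycle dual to this component has the form $(f,g)\mapsto\gamma_i\int fg$, where $f\in\La^i$, $3\le i\le n-3$, and $\int$ takes the coefficient of $\omega$. The form $\int fg$ is supersymmetric and invariant. So skew-symmetry gives $\gamma_{n-3}=-\gamma_3$, and the cocycle condition gives $\gamma_{j+1}=\gamma_j+\gamma_3$ for $3\le j\le n-4$. Thus $(n-4)\gamma_3=0$, and the cocycle is zero.
\end{proof}

Together with \eqref{HS}, these computations give the following.

\begin{theorem}\label{T2}
The dimension of $H^2(\g,T(E))$ is $[R\oplus A\oplus V:E]$ for $\g=W$, is $[R:E]$ for $\g=S$ or $\tS$, and is $[R\oplus V:E]$ for $\g=H$.
\end{theorem}

\section{First cohomology of irreducible modules}\label{I1}

For non-exceptional $E$ we have $L(E)=T(E)$, and Proposition \ref{T1} applies. Let $E$ be exceptional, and write $L=L(E)$ and $T=T(E)$. Since $H^0(L)=H^0(T)$, there is an exact sequence
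\begin{multline}\label{les}
0\to H^0(T/L)\to H^1(L)\to H^1(T)\to H^1(T/L)\\ \to H^2(L)\to H^2(T)\to H^2(T/L).
\end{multline}
As $\g$ is perfect, $H^1(\C)=0$. So assume $E\ne\C$.

\subsection{The case of $W$}
Suppose $E\ne V$. Then $H^1(T)=0$, so Theorem \ref{BL} gives $H^1(L)=\C$ for $E=\det^{-1}$, and $H^1(L)=0$ otherwise.

For $E=V$, the group $H^1(L)$ embeds in $H^1(T)=\C$. It is non-zero, because $L(V)=\La/\C$ and $H^1(\La)=\C$ embeds in $H^1(\La/\C)$.

\subsection{The other cases}
Now $\g_1$ has no exceptional type, so $H^1(T)=0$ and $H^1(L)\cong H^0(T/L)$. This can be non-zero only if $T$ has $\g_0$-invariants, that is, if $E=V$ or $V^*$.

Let $\g=S$. Then $L(V)=d\La^{<n}$ and $L(V^*)=S$. The $\g_0$-invariants of $T(V)$ and $T(V^*)$ are spanned by $d\omega$ and $\eta$ respectively. These vectors lie outside $L$, and $\g$ maps them into $L$. So $H^1(L)=\C$ in both cases.

Let $\g=\tS$. The module $L(V)$ contains $d\La^2$ by Lemma \ref{socle}(3). Applying the fields $(1-\omega)\pa_i$, we see that it contains $d\xi_1$ and then $d\omega$. Also $L(V^*)=\tS$, and
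\[
[(1-\omega)\pa_i,\eta]=(1-\omega)\pa_i+n\omega\pa_i\notin\tS.
\]
So $H^1(L)=0$ in both cases.

Let $\g=H$. Then $L(V)=d\La^{<n}\cong\g$. The $\g_0$-invariants of $\Omega^1$ are spanned by $d\omega$ and $\alpha=\sum\xi_id\xi_i$. If $d\beta=f\sigma$ for some $\beta\in\Omega^1$, then $df\cdot\sigma=0$, so $f$ is constant. Hence
\begin{equation}\label{Z}
Z:=\ker(\pi d:\Omega^1\to T(Q_2))=L(V)\oplus\C d\omega\oplus\C\alpha.
\end{equation}
The simple superalgebra $\g$ acts trivially on $Z/L(V)$, because $\g_0$ does. So $H^1(L(V))=\C^2$.

We have proved the first main result.

\begin{theorem}\label{H1}
For every irreducible $\g_0$-module $E$, we have $\dim H^1(\g,L(E))=[M^1:E]$, with $M^1$ as in \eqref{table}.
\end{theorem}

\section{Second cohomology of irreducible modules}\label{I2}

\subsection{Technical lemmas}

\begin{lemma}\label{lift}
Let $\g=S$ or $H$, and let $M$ be a graded $\g$-module concentrated in degrees $\ge3$. Then the degree zero part of $H^2(\g,M)$ embeds in $\Hom_{\g_0}(H_2(\fu)_3,M_3)$.
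\end{lemma}

\begin{proof}
After changing the parity of $M$ if necessary, a class is represented by a graded extension $\mathfrak e$ of $\g$ by $M$. We have $\mathfrak e_j=\g_j$ for $j\le2$. Let $\mathfrak f$ be the free Lie superalgebra on $\g_1$. By Lemmas \ref{relS} and \ref{relH}, the kernel of $\mathfrak f\to\fu$ is generated by $R$ and a $\g_0$-submodule $R'\cong H_2(\fu)_3$.

The map $\mathfrak f\to\mathfrak e$ kills $R$. It sends $R'$ to $M_3$, by a map that depends linearly on the class. If that map is zero, the image $\fu'$ of $\mathfrak f$ projects isomorphically onto $\fu$. By the Jacobi identity, $\g_{-1}\oplus\g_0\oplus\fu'$ is then a subalgebra, and it splits the extension.
\end{proof}

\begin{lemma}\label{sym2}
For $\g=S$ or $\tS$, we have $T(\Sym^2V^*)/L(\Sym^2V^*)\cong\g$.
\end{lemma}

\begin{proof}
The subspace $S_{n-2}\cong\Sym^2V^*$ of $\g$ is killed by $\fu$. So $\g$ is a proper quotient of $T=T(\Sym^2V^*)$, and it suffices to prove $\dim T/L\le\dim\g$. By Lemma \ref{socle}(3), we may take $\g=S$.

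By Pieri's rule, $T$ is the sum of a copy of the $\g_0$-module $S$ and the $\g_0$-modules with highest weight vectors $v_j=\xi_1\cdots\xi_j\otimes\pa_n^2$, $0\le j\le n-1$. For $1\le j\le n-1$ and $h\in\ft_j$,
\[
(\xi_jh)v_{j-1}=\pm(h_1+\dots+h_{j-1}-2h_n)\,v_j.
\]
The scalar is non-zero for suitable $h$, so every $v_j$ lies in $L$.
\end{proof}

\begin{lemma}\label{Q2}
Let $\g=H$ and $N=\pi d\Omega^1\subset T(Q_2)$. Then $\tau d$ induces an exact sequence
\[
0\to L(Q_2)\to N\to\g\to0.
\]
Moreover, $H^0$ and $H^1$ vanish on $T(Q_2)/N$, and on every subquotient of $T(Q_k)$ for $k\ge3$.
\end{lemma}

\begin{proof}
We have $N=\Omega^1/Z$, and $\tau d$ maps $Z$ onto $\C$. So we obtain a surjection $N\to\La^{<n}/\C=\g$. Its kernel is $S/(H\oplus\C D_\omega)$, whose lowest component is $1\otimes Q_2$. We must show that the $H$-submodule $P\subset S$ generated by $S_0$ and $D_\omega$ is all of $S$.

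For distinct $a,b,c<n$ and $I\subset\{1,\dots,n-1\}\setminus\{a,b,c\}$,
\[
[D_{\xi_a\xi_b\xi_c},\,\xi_I\xi_a\pa_n]=\pm\xi_I\xi_b\xi_c\pa_n.
\]
By induction, $P$ contains $\xi_1\cdots\xi_{n-2}\pa_n$. The bracket of this field with $D_{\xi_1\xi_{n-1}\xi_n}$ lies in $S_{n-2}=Q_2\oplus\C D_\omega$. Its $\pa_n$-coefficient is $\pm\xi_2\cdots\xi_n$, so it is not a multiple of $D_\omega$. Hence $P\supset S_{n-2}$. Applying the $\pa_i$ gives $P=S$.

By Theorem \ref{H1}, an irreducible module with $H^0\ne0$ or $H^1\neq0$ is $\C$, or $\g$, or $T(E)$ with $E\subset\La^3V$. Each of these has $\C$ or $V$ as a type. For $k\ge2$, the module $\C$ is not a type of $T(Q_k)$. The multiplicity $[T(Q_k):V]=\dim\Hom_{\g_0}(\La,V\otimes Q_k)$ is $0$ for $k\ge3$. For $k=2$ it is $2=[\g:V]$. So the modules in the last assertion have neither type.
\end{proof}

\subsection{Computation of the groups}
Theorem \ref{T2} covers non-exceptional $E$, so let $E$ be exceptional. If $\g\ne W$, then $H^1(T)=0$, and \eqref{les} gives
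\begin{equation}\label{dim}
\dim H^2(L)=\dim H^1(T/L)+\dim H^2(T)-r(E),
\end{equation}
where $r(E)$ is the rank of $H^2(T)\to H^2(T/L)$.

For $\g=S$ or $H$, place $1\otimes E$ in degree $2$. The summand $\Hom_{\g_0}(R,E)$ of $H^2(T)$ then has degree zero, and Lemma \ref{lift} applies to $M=T/L$.

\subsubsection{The case of $W$}
The only exceptional type that can occur in $R$ is $\Sym^2V$, as one sees from the action of $\eta$. We use Theorems \ref{BL}, \ref{T2} and \ref{H1} in \eqref{les}.

For $E=\Sym^kV^*\otimes\det^{-1}$ we have $H^1(T)=H^2(T)=0$. So $H^2(L)\cong H^1(T/L)$, which is $\C$ for $k=1$ and zero otherwise.

For $E=\C$, the map $H^1(T)\to H^1(T/L)$ is bijective and $H^2(T)=0$. So $H^2(L)=0$.

For $E=\Sym^kV$ with $k\ge1$, we have $H^1(T/L)=0$, so $H^2(L)$ embeds in $H^2(T)$. It therefore vanishes for $k\ge3$. For $k=2$ this shows $H^2(T/L)=0$, and so $H^2(L)\cong H^2(T)$.

For $k=1$, the group $H^2(\Omega^1)$ is spanned by $\dv\cup\, d\dv$. Its image under $d$ takes the cycle $\xi_1\eta\wedge\xi_1\eta$ to a non-zero multiple of $(d\xi_1)^2$. So this class does not come from $L(V)=\ker d$, and $H^2(L(V))=0$.

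\subsubsection{The case of $S$}
Here $r(E)=0$ by Lemmas \ref{relS} and \ref{lift}. It remains to find $H^1(T/L)$.

By Theorem \ref{H1}, the irreducible modules with $H^1\ne0$ are $T(A)$, $L(V)$ and $\g$. By Pieri's rule, the highest weight $\lambda$ of a type of $T(\Sym^kV)$ satisfies $\lambda_2-\lambda_n\le1$. For a type of $T(\Sym^kV^*)$, it satisfies $\lambda_1-\lambda_{n-1}\le1$. The module $T(A)$ has the type $(2,2,0,\dots,0,-1)$. Hence
\begin{equation}\label{noA}
\text{$T(A)$ is not a composition factor of $T(E)$ for exceptional $E$.}
\end{equation}
This argument also applies to $\tS$.

The modules $L(V)$ and $\g$ have the types $\La^2V$ and $A$ respectively. Neither type occurs in the following modules:
\begin{itemize}
\item $T(\Sym^kV)$ for $k\ge2$, whose types have $\lambda_1>\lambda_2$;
\item $T(\Sym^kV^*)$ for $k\ge3$, whose types have $\lambda_{n-1}-\lambda_n\ge2$;
\item $T(V)/L(V)$, since $[T(V):A]=0$ and $[T(V):\La^2V]=1$.
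\end{itemize}
In these cases $H^1(T/L)=0$. Three cases remain.
\begin{itemize}
\item For $E=\C$, the quotient $T/L$ is a non-split extension of $\C$ by $L(V)$. So $H^1(T/L)=0$.
\item For $E=V^*$, the divergence identifies $T/L$ with $\La^{<n}$. Since $H^1(\La)=0$, the sequence $0\to\La^{<n}\to\La\to\C\to0$ gives $H^1(T/L)=\C$.
\item For $E=\Sym^2V^*$, Lemma \ref{sym2} gives $H^1(T/L)=H^1(\g,\g)=\C$.
\end{itemize}
Thus $\dim H^2(L)=[R\oplus V^*\oplus\Sym^2V^*:E]$.

\subsubsection{The case of $\tS$}
By Theorem \ref{H1} and \eqref{noA}, $H^1(T/L)=0$. So $H^2(L)$ embeds in $H^2(T)$.

The weights of $R\subset\Sym^2A$ have coordinates in $[-2,2]$ with sum $2$. As $n$ is even, the only exceptional types that can occur in $R$ are $\Sym^2V$ and, for $n=4$, $\Sym^2V^*$. For all other exceptional $E$ we get $H^2(L)=0$. This includes $E=V^*$ and $E=\Sym^3V$.

For $E=\Sym^2V^*$ we have $T/L=L(V^*)$, so $r(E)=0$. For $E=\Sym^2V$, the module $T=\Omega^2$ has length two, by Lemma \ref{sym2} and duality. The map $d:\Omega^2\to\Omega^3$ is neither zero nor injective. So $T/L\cong L(\Sym^3V)$, and again $r(E)=0$. Thus $\dim H^2(L)=[R:E]$.

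\subsubsection{The case of $H$}
By Lemmas \ref{relH} and \ref{lift}, the summand $\Hom_{\g_0}(R,E)$ contributes at most $[V\otimes E:V]$ to $r(E)$. This bound is $1$ for $E=\C$ and $E=Q_2$, and is $0$ for the other exceptional $E$.

Let $E=\C$. Then $T/L=\La/\C$ is a non-split extension of $\C$ by $\g$, so $\dim H^1(T/L)=2-1=1$. The class of $m$ has non-zero image in $H^2(\La/\C)$, because $dm$ is non-trivial. So $r(\C)=1$, and $\dim H^2(L)=[R:\C]$.

Let $E=V$. By Lemma \ref{Q2}, $H^1(N)$ embeds in $H^1(T(Q_2))=0$. By \eqref{Z}, $T/L$ is an extension of $N$ by $\C^2$, so $H^1(T/L)=0$. The group $H^2(T)$ is spanned by $\Hom_{\g_0}(R,V)$ and the class of $dm$, and $dm$ takes values in $d\La^{<n}=L$. So $r(V)=0$, and $\dim H^2(L)=[R:V]+1$.

Let $E=Q_2$. Lemma \ref{Q2} gives $H^1(T/L)\cong H^1(\g,\g)=\C^2$, and an embedding of $H^2(\g,\g)$ in $H^2(T/L)$. The cocycle $\pi c$ takes values in $N$, and its image in $N/L\cong\g$ is $m$ modulo constants. This is non-trivial in $H^2(\g,\g)$, again because $dm$ is non-trivial. So $r(Q_2)=1$, and $\dim H^2(L)=[R:Q_2]+1$.

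For $E=Q_k$ with $k\ge3$, both $H^1(T/L)$ and $r(E)$ vanish. So $\dim H^2(L)=[R:Q_k]$.

This completes the proof of the second main result.

\begin{theorem}\label{H2}
For every irreducible $\g_0$-module $E$, we have $\dim H^2(\g,L(E))=[M^2:E]$, with $M^2$ as in \eqref{table}.
\end{theorem}

\begin{remark}
The module $R=\Sym^2\g_1\ominus\g_2$ can be decomposed by the usual rules. Write $(\lambda;\mu)$ for the module with highest weight $(\lambda_1,\lambda_2,\dots,-\mu_2,-\mu_1)$. For $n\ge5$,
\begin{align*}
R_S=R_{\tS}&=(2^2;2)\oplus(21^2;1^2)\oplus(1^4;2)\oplus(21;1)\oplus(2;0),\\
R_W&=R_S\oplus(21;1)\oplus(1^3;1)\oplus(2;0).
\end{align*}
The summand $(2;0)$ of $R_S$ is detected by the cocycle $c$, and should be added to the list in \cite[2.2.1]{GLP}. For $H(n)$ with $n\ge11$, the highest weights of the summands of $R$ are $(2^3)$, $(2^2)$, $(21^4)$, $(2)$ and $0$. In this range exactly six irreducible modules have $H^2\ne0$. The group has dimension $2$ for $L(Q_2)$, and dimension $1$ for the other five.
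\end{remark}

\section{Levi decompositions}\label{Levi}

Let $\mathfrak e$ be a finite dimensional Lie superalgebra with a nilpotent ideal $\mathfrak r$ such that $\mathfrak e/\mathfrak r=\g$ is of Cartan type. The quotients of the lower central series of $\mathfrak r$ are $\g$-modules. Let $\mathcal C$ be the set of their composition factors.

\begin{corollary}
\begin{enumerate}
\item If $\mathcal C$ contains no $L(E)$ with $[M^2:E]\ne0$, then $\mathfrak r$ has a complementary subalgebra in $\mathfrak e$.
\item If $\mathcal C$ contains no $L(E)$ with $[M^1:E]\ne0$, then any two complementary subalgebras are conjugate under $\exp\operatorname{ad}\mathfrak r_{\bar0}$.
\end{enumerate}
No module can be removed from either list of exclusions.
\end{corollary}

\begin{proof}
Use induction along the lower central series. At each step, the obstruction to lifting a complement lies in $H^2$ of a $\g$-module with composition factors in $\mathcal C$. Two lifts differ by a $1$-cocycle with values in that module, and coboundaries act by conjugation. Theorems \ref{H2} and \ref{H1} now give (1) and (2).

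For the last assertion, take $\mathfrak r=L(E)$ abelian, and choose its parity so that a given non-zero cohomology class is even.
\end{proof}

\end{document}
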